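\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\el}{\mathfrak{l}}

\title{\bf Relative normal modes from the constrained action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ortega's lower bounds for the number of relative periodic orbits with prescribed energy, momentum and isotropy near an equilibrium of a symmetric Hamiltonian system. The implicit function theorem, applied to loops with prescribed mean energy and mean momentum, turns the action into a function of finitely many variables whose critical orbits give the solutions. The dimensional bound turns out to need no hypothesis on the higher order terms of the Hamiltonian. The original statement requires three provisos. We make them explicit and show by counterexamples that it is false if any one of them is omitted.
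\end{abstract}

\section{Introduction}

Some of the normal modes of a stable linear Hamiltonian system always survive the addition of nonlinear terms. Liapounov proved this in the absence of resonances, and Weinstein~\cite{W73} removed that restriction.

\begin{theorem}[Weinstein]
Every energy level slightly above a nondegenerate minimum of a Hamiltonian with $n$ degrees of freedom carries at least $n$ periodic orbits.
\end{theorem}

Moser~\cite{M} showed that the Hessian need only be definite on the space of linear solutions with a given period. Montaldi, Roberts and Stewart~\cite{MRS} counted periodic orbits with prescribed symmetry.

When the Hamiltonian $h$ is invariant under a Lie group $G$, one also looks for motions that close up modulo $G$. Let $F_t$ be the flow of the Hamiltonian vector field $X_h$. A point $v$ is a \emph{relative equilibrium} if $X_h(v)$ is tangent to $Gv$. It lies on a \emph{relative periodic orbit} (RPO) with \emph{relative period} $\tau>0$ if $F_\tau(v)\in Gv$. Two RPOs are \emph{distinct} if no element of $G$ carries one onto the other.

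Lerman and Tokieda~\cite{LT} and Ginzburg and Lerman~\cite{GL} proved the existence of RPOs near relative equilibria. Ortega's main theorem~\cite[Theorem 3.1]{O} counts the RPOs near an equilibrium with given energy, momentum and isotropy. It gives two lower bounds, one in terms of dimensions and the other an Euler characteristic. Its proof passes to a normal form, builds slice coordinates at each critical orbit of the first nonradial Taylor term, continues that orbit by a blow up, and then estimates the Lagrange multipliers in order to return to the original system.

We replace all of these steps by one system of equations, (\ref{system}), in which the multipliers are among the unknowns. This has the following consequences.
\begin{itemize}
\item The multipliers are small, and the energy and momentum are exactly as prescribed, by construction.
\item We obtain a globally defined function in place of separate branches. The dimensional bound therefore holds without Ortega's two genericity hypotheses, and uniformly in the momentum.
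\item The Euler characteristic bound follows by differentiating this function with respect to a parameter.
\end{itemize}
The theorem cannot be proved exactly as printed, because in that form it is false. Remark~\ref{comparison} lists the three provisos it needs. The spatiotemporal and relative equilibrium variants in~\cite{O} are not treated here.

The closest method is Weinstein's reduction of the action functional near a nondegenerate manifold of periodic orbits~\cite{W78}; see also~\cite{M,MRS}. At a fixed momentum, a bound of dimensional type can be obtained by applying his perturbation theorem on a reduced space, the route proposed in~\cite{L}. We use neither that theorem nor the reduced dynamics. Treating the group velocity as a multiplier is taken from~\cite{O}, and action functionals with multipliers for the energy or the momentum are familiar from~\cite{R,CGS}. Adding a projection to make a Fredholm operator invertible is E.~Schmidt's classical device. The cup product argument is Weinstein's~\cite{W77}.

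The paper has two further sections.
\begin{itemize}
\item Section~\ref{prelim} fixes the notation and proves a standard counting lemma.
\item Section~\ref{main} contains the theorem, the counterexamples, and the proof. The proof, in Section~\ref{proof}, does not depend on the remarks and examples.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Fixed point spaces and the resonance space}\label{setting}

A compact Lie group $G$ acts linearly and symplectically on a symplectic vector space $(V,\omega)$, with momentum map $\langle\J(v),\xi\rangle=\frac12\omega(\xi v,v)$. The Hamiltonian $h$ is smooth and $G$--invariant, with $h(0)=0$ and $\bd h(0)=0$. Our convention is $\bd h=\omega(X_h,\cdot)$. Put
\[
A=DX_h(0),\qquad Q(v)=\tfrac12\bd^2h(0)(v,v)=\tfrac12\omega(Av,v).
\]
We assume that $A$ is invertible and has eigenvalues $\pm i\nu$, $\nu>0$, and we set $T=2\pi/\nu$.

Let $K$ be an isotropy subgroup. Its fixed point space $V^K$ is symplectic and is preserved by the flow of every invariant Hamiltonian. The set $V_K$ of points with isotropy exactly $K$ is open in $V^K$. The group $L=N(K)/K$, with Lie algebra $\el$, acts on $V^K$, and it acts freely on $V_K$. On $V^K$ the map $\J$ takes values in the $K$--fixed part of the annihilator of $\mathfrak k$. We identify this space with $\el^*$ in the natural way, so that $\J|_{V^K}$ is the momentum map of $L$. A relative equilibrium for $G$ that lies in $V^K$ is also one for $L$, since its velocity can be averaged over $K$.

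The \emph{resonance space} is $\ker(e^{TA_s}-I)$, where $A_s$ is the semisimple part of $A$. Let $U$ be its intersection with $V^K$. This is a symplectic subspace, and we assume that $Q$ is definite on it. Then $A|_U$ is semisimple, so
\[
U=\{v\in V^K\mid e^{TA}v=v\}.
\]
The circle $S^1=\R/T\mathbb Z$ acts on $U$ by $e^{tA}$, and $P=(Q,\J):U\to\R\times\el^*$ is the momentum map of $\Gamma=S^1\times L$. For $\lambda\in\el^*$, with coadjoint stabilizer $L_\lambda$, put
\[
N_\lambda=P^{-1}(1,\lambda)\cap V_K,\qquad \Gamma_\lambda=S^1\times L_\lambda .
\]
A Taylor term of $h|_U$ is \emph{radial} if it is a constant multiple of a power of $Q$.

\subsection{Counting critical orbits}

A function invariant under a compact group $\Gamma$ is \emph{$\Gamma$--Morse} if the kernel of its Hessian at each critical point is the tangent space to the orbit.

\begin{lemma}\label{count}
Let a compact Lie group $\Gamma$ act with finite stabilizers on a nonempty closed manifold $N$, and let $f$ be a smooth invariant function on $N$.
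\begin{enumerate}
\item[\bf(i)] Suppose that $N$ carries a closed invariant two-form $\omega$ whose kernel at each point is the tangent space to the orbit, and let $2n=\dim N-\dim\Gamma$. Then $f$ has at least $n+1$ critical orbits.
\item[\bf(ii)] If $f$ is $\Gamma$--Morse, it has at least $|\chi(N/\Gamma)|$ critical orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that there are finitely many critical orbits, with critical values $c_1<\dots<c_m$. Let $O_j$ be a union of disjoint invariant tubular neighborhoods of those at level $c_j$. Let $\phi_t$ be the downward gradient flow for an invariant metric. By the usual deformation lemma, for small $\kappa>0$ and large $t$,
\[
\phi_t\bigl(\{f\le c_j+\kappa\}\setminus O_j\bigr)\subset\{f\le c_{j-1}+\kappa\},\qquad c_0=-\infty .
\]
Hence the $m$ open sets $\phi_{(m-j)t}^{-1}(O_j)$ cover $N$. The $j$th set deforms equivariantly in $N$ into finitely many orbits, on which $\omega$ vanishes. The homotopy formula gives $\omega=\bd\beta_j$ on this set, with $\beta_j$ basic, that is, a form on the orbifold $N/\Gamma$. Choose invariant cutoff functions $\theta_j$ supported in these sets, such that the interiors of the sets $\{\theta_j=1\}$ cover $N$. Then $\bigwedge_j(\omega-\bd(\theta_j\beta_j))=0$, so $\omega^m$ has a basic primitive. But $\omega^n$ is a volume form on the closed orbifold $N/\Gamma$, so by Stokes' theorem it has none. Thus $m>n$.

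(ii) Passing a nondegenerate critical orbit with stabilizer $\Sigma$ changes the sublevel set, up to equivariant homotopy, by attaching $\Gamma\times_\Sigma D$ along its boundary, where $D$ is the negative disc~\cite{Wa}. In the quotient this attaches $D/\Sigma$. As $\Sigma$ is finite, $H^*(D/\Sigma,\partial D/\Sigma;\mathbb Q)=H^*(D,\partial D;\mathbb Q)^\Sigma$ has dimension at most one. So each critical orbit changes the Euler characteristic by at most one.
\end{proof}

\section{The main result}\label{main}

\subsection{Relative periodic orbits with given energy, momentum and isotropy}

\begin{theorem}\label{theorem}
In the setting of Section~\ref{setting}, suppose that $N_0\neq\emptyset$. Then $N_\lambda$ is a nonempty submanifold of $U$ for all $\lambda$ in a neighborhood $B$ of $0\in\el^*$.

Let $\Lambda\subset B$ be a set such that $N_\Lambda=\bigcup_{\lambda\in\Lambda}N_\lambda$ is compact, and let $\delta>0$. Denote by $R(\epsilon,\lambda)$ the number of distinct RPOs of $X_h$, other than relative equilibria, with energy $\epsilon$, momentum $\epsilon\lambda$, isotropy subgroup $K$, and a relative period within $\delta$ of $T$.
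\begin{enumerate}
\item[\bf(a)] There is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$ and $\lambda\in\Lambda$,
\begin{equation}\label{dimension}
R(\epsilon,\lambda)\ge\tfrac12\left(\dim U-\dim L-\dim L_\lambda\right).
\end{equation}
\item[\bf(b)] Suppose also that $\dim L_\lambda$ is constant on $\Lambda$ (for instance, $\Lambda$ is a point) and that:
\begin{enumerate}
\item[\bf(H1)] the Taylor series of $h|_U$ has a first nonradial term $h_k$, of degree $k$;
\item[\bf(H2)] the $S^1$--average $\bar h_k$ of $h_k$ is $\Gamma_\lambda$--Morse on $N_\lambda$ for each $\lambda\in\Lambda$;
\item[\bf(H3)] $X_p$ is tangent to $U$, where $p$ is the Taylor polynomial of $h$ of degree $k-1$.
\end{enumerate}
Then $\epsilon_0$ can be chosen so that, in addition,
\begin{equation}\label{euler}
R(\epsilon,\lambda)\ge\left|\chi(N_\lambda/\Gamma_\lambda)\right|.
\end{equation}
\end{enumerate}
\end{theorem}

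\begin{remark}\label{ball}
If $N_0$ is compact, $\Lambda$ can be a closed ball about $0$. Indeed, a proper momentum map of a compact group on a connected manifold has connected fibers~\cite[Theorem 1.1]{LMTW}. Since $N_0$ is open and closed in $P^{-1}(1,0)$, this whole fiber lies in $V_K$. By properness, so do the nearby fibers.
\end{remark}

\begin{remark}\label{comparison}
Ortega's estimate is the maximum of (\ref{dimension}) and $\chi(N_\lambda/\Gamma_\lambda)$. For both bounds he assumes (H1), $k\ge4$, $\dim G>0$, and that $h_k$ itself is $\Gamma_\lambda$--Morse on $N_\lambda$. The last condition includes invariance, so it implies (H2). The three provisos that we add are the following (numbering refers to the arXiv version of~\cite{O}).
\begin{enumerate}
\item[\bf(i)] \emph{Compactness.} The original proof uses the compactness of $N_\lambda$, which is asserted in \cite[Proposition 3.8(ii)]{O}. It can fail, because $V_K$ need not be closed.
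\item[\bf(ii)] \emph{The coordinates in which {\rm(H2)} is read.} In \cite[Section 2.2(v)]{O} the Taylor expansion of $h|_U$ is identified with that of the normal form. In general, coupling to nonresonant modes changes it, and (H3) excludes this. The condition holds if $U=V^K$, as in all the examples of~\cite{O}. It also holds if $p$ is in Birkhoff normal form, since $X_p$ then commutes with $e^{TA_s}$.
\item[\bf(iii)] \emph{The order of the quantifiers in {\rm(b)}.} The threshold obtained in \cite[Lemma 3.9]{O} depends on the momentum at which the critical orbits are counted. That is the case where $\Lambda$ is a point. If $N_0$ is compact, we get a single threshold on a ball for (\ref{dimension}), and also for (\ref{euler}) when $\el$ is Abelian.
\end{enumerate}
\end{remark}

\begin{examples}
Each of the following systems satisfies all the printed hypotheses of \cite[Theorem 3.1]{O} and shows that the corresponding proviso is needed. In all three, $K=\{e\}$ and $T=2\pi$.

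\medskip
\noindent{\bf(i) Compactness.} On $V=U=\C^3$ put $I_j=\frac12|z_j|^2$. Let $G=S^1$ act with $\J=I_1-I_2$, and let $Q=I_1+I_2+I_3$ and $h=Q+QI_3$. On $N_\lambda$ we have $h_4=I_3$. This function is critical exactly where some $z_j$ vanishes, and it is a nonconstant affine function of $|z_j|^2$, so (H2) holds. The manifold $N_0$ is not compact, since it omits the circle $z_1=z_2=0$. The bound (\ref{dimension}) would give two RPOs.

A motion with zero momentum and trivial isotropy has $z_1z_2\ne0$. The $G$--invariants $z_1z_2$ and $z_3$ rotate with frequencies $2(1+I_3)$ and $1+I_3+Q$. If $z_3\neq0$, a relative period $\tau$ near $2\pi$ at small energy would satisfy $(1+I_3)\tau=2\pi=(1+I_3+Q)\tau$, which is impossible. So $z_3=0$ and $I_1=I_2=\epsilon/2$, and $R(\epsilon,0)=1$.

\medskip
The other two examples share a construction. Let $e_1,e_2\in\R^3$ be orthonormal. The function
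\[
\Phi(y_1,y_2)=y_1\cdot y_2+e_1\cdot y_1+e_2\cdot y_2
\]
has only three critical points on $S^2\times S^2$, although $\chi(S^2\times S^2)=4$. Indeed, the equations $y_2+e_1=\alpha y_1$ and $y_1+e_2=\beta y_2$ give $(\alpha\beta-1)y_1=\beta e_1+e_2$ and $(\alpha\beta-1)y_2=e_1+\alpha e_2$. Hence $(\alpha\beta-1)^2=1+\alpha^2=1+\beta^2$, which forces $\alpha=\beta\in\{0,\pm\sqrt3\}$.

Let $G={\rm S}({\rm U}(2)\times{\rm U}(2))$ act by left multiplication on the space $U$ of pairs $(z_1,z_2)$ of complex $2\times2$ matrices. Let $(t_j,x_j)\in\R\times\R^3$ be the coordinates of $z_j^*z_j$ in the basis formed by the identity and the Pauli matrices. Put $Q=t_1+t_2$ and $\rho=t_1-t_2$. The group $\Gamma$ acts as ${\rm U}(2)\times{\rm U}(2)$, so the $(t_j,x_j)$ separate its orbits. The momentum is, up to a constant factor, the traceless part of ${\rm diag}(z_1z_1^*,z_2z_2^*)$, and its coadjoint orbit is labeled by $(\rho,|x_1|,|x_2|)$. For small $\lambda$ both matrices are invertible on $P^{-1}(1,\lambda)$. Thus $N_\lambda$ is compact, and $N_\lambda/\Gamma_\lambda$ is the product of the spheres of radii $|x_1|,|x_2|\ge0$.

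Consider a Hamiltonian $Q+Z(\rho,x_1,x_2)$, where $Z$ is a polynomial with no terms of degree below three. The equations of motion give $\dot x_j={\rm const}\cdot\nabla_{x_j}Z\times x_j$. At small momentum this system has a small Lipschitz constant, so it has no nonconstant solution with period near $2\pi$. Each RPO that we count therefore lies over a critical point of $Z$ on the product of spheres. Over such a point the energy singles out one $\Gamma$--orbit. This is a circle modulo $G$, so it contributes at most one RPO. Hence $R\le3$ whenever $Z$ restricts to a nonzero multiple of $\Phi(x_1/|x_1|,x_2/|x_2|)$. Write $\ell=e_1\cdot x_1+e_2\cdot x_2$, which is $\Gamma_\lambda$--Morse on $N_\lambda$ for all small $\lambda$.

\medskip
\noindent{\bf(ii) Hypothesis (H3).} Let $V=U\oplus\R^2$, where $G$ fixes the canonical coordinates $(w_1,w_2)$ of $\R^2$, and put
\[
h'=Q+Z+\tfrac14(w_1^2+w_2^2),\qquad Z=\rho\,x_1\cdot x_2+\rho^2\ell .
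\]
A relative period near $2\pi$ forces $w=0$. When $|x_1|=|x_2|=\rho>0$ we have $Z=\rho^3\Phi$. So there are arbitrarily small $\lambda$ with $\chi=4$ and $R(\epsilon,\lambda)\le3$ for all small $\epsilon$. The same is true of $h=h'\circ\Psi$, where $\Psi$ is the time one map of the invariant cubic Hamiltonian $w_2(Q+\ell)$. But $h|_U=Q+\frac14(Q+\ell)^2+Z$ satisfies (H1) and (H2) with $k=4$, for all small $\lambda$.

\medskip
\noindent{\bf(iii) Uniformity.} Let $V=U$ and $h=Q+Z$, with
\[
Z=(|x_1|^2+|x_2|^2)\,\ell+2\rho^2\,x_1\cdot x_2 .
\]
Then (H1)--(H3) hold with $k=6$, for all small $\lambda$. Choose the momentum $\epsilon\lambda_\epsilon$ so that $\rho=\epsilon^2$ and $|x_1|=|x_2|=\rho^2$. Then $Z=2\rho^6\Phi$, so $R(\epsilon,\lambda_\epsilon)\le3$, while $\chi=4$ and $\lambda_\epsilon\to0$. Thus no single threshold makes (\ref{euler}) valid on a neighborhood of $0$.
\end{examples}

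\subsection{Proof of Theorem~\ref{theorem}}\label{proof}

\subsubsection{The manifolds $N_\lambda$}

For $u,y\in U$ and $(c,\xi)\in\R\times\el$ we have
\begin{equation}\label{dP}
\langle\bd P(u)y,(c,\xi)\rangle=\omega(cAu+\xi u,y).
\end{equation}
Let $\mathcal O$ be the open invariant set of those $u\in U\cap V_K$ for which $(c,\xi)\mapsto cAu+\xi u$ is injective. On $\mathcal O$ the map $P$ is a submersion and $\Gamma$ has finite stabilizers.

We claim that $N_\lambda\subset\mathcal O$ for small $\lambda$. If $u\in N_\lambda\setminus\mathcal O$, then $Au=\xi u$ for some $\xi$, because $L$ acts freely. Moving $u$ by $L$, which preserves an invariant norm of $\lambda$, we may take $\xi$ in the Lie algebra $\mathfrak t$ of a fixed maximal torus. Since $A$ and $\mathfrak t$ are simultaneously diagonalizable on $U\otimes\C$, only finitely many subspaces $\ker(A-\xi)$ occur for $\xi\in\mathfrak t$. So $\xi$ may be taken from a fixed finite set. Now $1=Q(u)=\langle\J(u),\xi\rangle\le|\lambda||\xi|$ bounds $|\lambda|$ from below, proving the claim.

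As $N_0\ne\emptyset$ and submersions are open, $N_\lambda$ is a nonempty manifold contained in $\mathcal O$ for all $\lambda$ in a ball $B$. Its dimension is $\dim U-\dim L-1$. By (\ref{dP}), the kernel of $\omega|_{N_\lambda}$ at $u$ is $T_u(\Gamma u)\cap\ker\bd P(u)$, which equals $T_u(\Gamma_\lambda u)$ by equivariance. Lemma~\ref{count} therefore applies to $N_\lambda$ and $\Gamma_\lambda$ for $\lambda\in\Lambda$, with
\begin{equation}\label{n}
n+1=\tfrac12(\dim U-\dim L-\dim L_\lambda).
\end{equation}
We write $C$ for the compact set $\Gamma N_\Lambda\subset\mathcal O$.

\subsubsection{The constrained action}

The group $\Gamma$ acts on loops $x:S^1\to V^K$ by time translation and through $L$. We identify $u\in U$ with the loop $e^{tA}u$. Fix an $L$--invariant inner product on $V^K$ and define $\Omega$ by $\omega(v,w)=\Omega v\cdot w$. A bar denotes the mean over $S^1$, and $(x,y)=\overline{x\cdot y}$ is the $L^2$ product of loops, with norm $\|\cdot\|$. For $u\in\mathcal O$, let $\pi_u$ be the $L^2$--orthogonal projection onto $E_u=\ker\bd P(u)\subset U$. It depends smoothly on $u$.

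Let $H_\sigma$ be a smooth family of $G$--invariant functions on $V$, with $\sigma$ near $0$ in some $\R^m$ and $H_0=Q$. Define the action and the mean energy--momentum of a loop by
\[
a(x)=\tfrac12\,\overline{\omega(\dot x,x)},\qquad
\mathcal P_\sigma(x)=\bigl(\overline{H_\sigma(x)},\,\overline{\J(x)}\bigr).
\]
On $U$ we have $a=Q$ and $\mathcal P_0=P$. Given $u$ and $\sigma$, consider the following equations for $(x,c,\xi)\in C^1(S^1,V^K)\times\R\times\el$:
\begin{equation}\label{system}
\Omega\bigl(\dot x-cX_{H_\sigma}(x)-\xi x\bigr)+\pi_u(x-u)=0,\qquad \mathcal P_\sigma(x)=P(u).
\end{equation}
For $\sigma=0$ they are solved by $(u,1,0)$.

\begin{proposition}\label{reduction}
For $u$ near $C$ and $\sigma$ small, {\rm(\ref{system})} has a unique solution $(x_\sigma(u),c_\sigma(u),\xi_\sigma(u))$ within a fixed small distance of $(u,1,0)$. It is smooth in $(u,\sigma)$ and $\Gamma$--equivariant. If $\lambda\in\Lambda$ and $u$ is a critical point on $N_\lambda$ of the invariant function
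\[
f_\sigma=a\circ x_\sigma,
\]
then this solution satisfies
\begin{equation}\label{ode}
\dot x=cX_{H_\sigma}(x)+\xi x,\qquad\mathcal P_\sigma(x)=(1,\lambda).
\end{equation}
\end{proposition}

\begin{proof}
The left sides of (\ref{system}) define a smooth map into $C^0(S^1,V^K)\times\R\times\el^*$. Its derivative at $(u,1,0)$, for $\sigma=0$, is
\[
(y,b,\eta)\longmapsto\bigl(\mathcal Dy+\pi_uy-\Omega(bAu+\eta u),\ \bd\mathcal P_0(u)y\bigr),\qquad \mathcal Dy=\Omega(\dot y-Ay).
\]
This operator is Fredholm of index zero, because $y\mapsto\Omega(\dot y+y)$ is an isomorphism $C^1\to C^0$, the remaining terms are compact, and $\dim\el=\dim\el^*$.

Let $(y,b,\eta)$ be in its kernel. The operator $\mathcal D$ is symmetric with kernel $U$, so pairing the first component with $w\in U$ gives
\[
(\pi_uy,w)=\langle\bd P(u)w,(b,\eta)\rangle .
\]
Taking $w=\pi_uy$ shows that $\pi_uy=0$. Then $(b,\eta)=0$, since $\bd P(u)$ is onto. Hence $\mathcal Dy=0$, that is, $y\in U$. The second component now says that $y\in E_u$, so $y=\pi_uy=0$. The derivative is thus invertible, and the implicit function theorem applies, uniformly near the compact set $C$. Equivariance follows from uniqueness.

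Put $e=\pi_u(x-u)\in E_u$. The first equation in (\ref{system}) says that
\[
\bd a(x)y=\langle\bd\mathcal P_\sigma(x)y,(c,\xi)\rangle-(e,y)\qquad\text{for every loop }y.
\]
Take $y=\bd x_\sigma(u)e$. Differentiating the second equation gives $\bd\mathcal P_\sigma(x)y=\bd P(u)e=0$. Since $x_0$ is the inclusion, $\|y-e\|\le\frac12\|e\|$ for small $\sigma$. Therefore
\[
\bd f_\sigma(u)e=-(e,y)\le-\tfrac12\|e\|^2 .
\]
As $E_u=T_uN_\lambda$, at a critical point we get $e=0$, which is (\ref{ode}).
\end{proof}

\subsubsection{From critical orbits to RPOs}

\begin{lemma}\label{rpo}
For small $\sigma$ and all $\lambda\in\Lambda$, different critical $\Gamma_\lambda$--orbits of $f_\sigma|_{N_\lambda}$ give distinct RPOs of $H_\sigma$. These have energy $1$, momentum $\lambda$, isotropy $K$, and a relative period within $\delta$ of $T$, and they are not relative equilibria.
\end{lemma}

\begin{proof}
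Let $(x,c,\xi)$ be the solution of (\ref{ode}) given by a critical point $u$. Let $v=x(0)$, and let $F_t$ be the flow of $H_\sigma$. This flow commutes with $L$, so
\[
x(t)=e^{t\xi}F_{ct}(v).
\]
Since $x(T)=v$, the point $v$ lies on an RPO with relative period $cT$, and $c$ is close to $1$. Its isotropy is $K$, because it lies in $V^K$ and is close to $C$.

The energy is constant along $x$, so it equals its mean $1$. The momentum $\mu(t)=\J(x(t))$ is $T$--periodic and equals $e^{tM}\mu(0)$, where $M=-\operatorname{ad}^*_\xi$. Thus $\bigl(\int_0^Te^{tM}dt\bigr)M\mu(0)=0$. The integral is invertible for small $\xi$, so $\mu$ is constant and equals its mean $\lambda$. In particular $e^{t\xi}\in L_\lambda$.

For the remaining assertions consider $\Theta_v(c,\xi)=e^{T\xi}F_{cT}(v)$ as a function of $(c,\xi)$. When $\sigma=0$ and $v\in C$, its derivative at $(1,0)$ is the injective map $(b,\eta)\mapsto T(bAv+\eta v)$. By compactness, $\Theta_v$ is an injective immersion on a fixed ball about $(1,0)$, for all $v$ near $C$ and all small $\sigma$. So $v$ is not a relative equilibrium: otherwise $\Theta_v$ would take its values in $Lv$, whose dimension is too small.

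Suppose that $u,u'\in N_\lambda$ give the same RPO, say $v'=gF_{ct}(v)=ge^{-t\xi}x(t)$ with $g\in G$. Both $v'$ and $F_{ct}(v)$ have isotropy $K$ and momentum $\lambda$, so $g$ normalizes $K$ and defines an element of $L_\lambda$. After moving $u$ by $(t,ge^{-t\xi})\in\Gamma_\lambda$ we have $v=v'$. Then $\Theta_v(c,\xi)=v=\Theta_v(c',\xi')$, so $(c,\xi)=(c',\xi')$ and $x=x'$. Finally, $x_\sigma$ is injective on $C$, being $C^1$--close to the inclusion near $C$. Hence $u=u'$.
\end{proof}

\subsubsection{The dimensional estimate}

Take $H_r(v)=r^{-2}h(rv)$. By Taylor's formula this family is smooth at $r=0$, with $H_0=Q$. Multiplication by $r=\sqrt\epsilon$ commutes with $G$ and conjugates the flow of $H_r$ to that of $h$. It takes energy $1$ and momentum $\lambda$ to energy $\epsilon$ and momentum $\epsilon\lambda$. Lemma~\ref{rpo}, Lemma~\ref{count}(i) and (\ref{n}) now give part (a).

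\subsubsection{The Euler characteristic estimate}

We give the higher order terms their own parameter and take the smooth family
\[
H_{r,s}(v)=r^{-2}p(rv)+s\,r^{-k}(h-p)(rv),\qquad\text{so that}\quad H_{r,r^{k-2}}(v)=r^{-2}h(rv).
\]
By Lemmas~\ref{rpo} and~\ref{count}(ii), it suffices to show that $f_{r,r^{k-2}}$ is $\Gamma_\lambda$--Morse on $N_\lambda$ for small $r>0$ and all $\lambda\in\Lambda$.

First, $f_{r,0}$ is constant on $N_\lambda$. By (H1), $H_{r,0}|_U=\varphi_r(Q)$ for a polynomial $\varphi_r$, with $\varphi_0$ the identity. By (H3), $X_{H_{r,0}}=\varphi_r'(Q)A$ on $U$. The map
\[
U\to E_u\times\R\times\el^*,\qquad x\mapsto\bigl(\pi_u(x-u),\,\varphi_r(Q(x)),\,\J(x)\bigr)
\]
is a local diffeomorphism at $u\in N_\lambda$ when $r=0$. So for small $r$ it takes the value $(0,1,\lambda)$ at some $x$ near $u$. Then $(x,1/\varphi_r'(Q(x)),0)$ solves (\ref{system}), and uniqueness gives $f_{r,0}(u)=a(x)=Q(x)=\varphi_r^{-1}(1)$, the root near $1$.

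Second, $\partial_sf_{r,s}=-\bar h_k$ at $(r,s)=(0,0)$. To see this, let $y=\partial_sx_{r,s}(u)$ at that point. Differentiating the energy constraint gives $(\Omega Au,y)+\bar h_k(u)=0$, while $\partial_sf=\bd a(u)y=(\Omega Au,y)$.

It follows that
\[
g_r=r^{2-k}\bigl(f_{r,0}-f_{r,r^{k-2}}\bigr)=-\int_0^1(\partial_sf)_{r,\,tr^{k-2}}\,dt
\]
tends to $\bar h_k$ in the $C^2$ topology near $C$ as $r\to0$. An invariant function on $N_\lambda$ is $\Gamma_\lambda$--Morse exactly when its Hessian has rank at least $2n$ at every critical point. Here $n$ does not depend on $\lambda\in\Lambda$, the $N_\lambda$ are fibers of a submersion, and $N_\Lambda$ is compact. The condition is therefore stable under $C^2$--small perturbations, uniformly in $\lambda$. By (H2) it holds for $g_r$ when $r$ is small. Since $f_{r,0}$ is constant on $N_\lambda$, it holds for $f_{r,r^{k-2}}$ as well. This proves part (b).\qed

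\bigskip
\noindent\textbf{Conclusions.} Both of Ortega's estimates count critical orbits of one function, the action of the loop that solves (\ref{system}). The higher order terms of $h$ are needed only to decide whether this function is Morse. When $N_\lambda$ is not compact, the expected orbits can lie in strata of larger isotropy, and the dimensional estimate can fail.

\end{document}
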